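\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Small Mass Limit on a Complete Manifold]{Small Mass Limit on a Complete Manifold: the Exact Error and a Sharp Volume Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
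We study the small mass limit of a Langevin equation on the frame bundle of a Riemannian manifold. Birrell, Hottovy, Volpe and Wehr bounded the uniform error on a compact manifold by every power of the mass $m$ below $1/2$. We show that it is asymptotic, in every $L^q$, to an explicit multiple of $\sqrt{m\log(1/m)}$, also on complete manifolds whose curvature is bounded together with its first derivative. For nondegenerate noise we then prove convergence in every $L^q$ with no curvature assumption, under a sharp condition on the growth of volume. Without such a condition the convergence can fail, even if the limit is a Brownian motion with finite moments of all orders.
\end{abstract}
\maketitle

\section{Introduction}

A protein in a membrane, or a rigid body turning in a fluid, obeys Newton's law with damping and noise on a curved configuration space. In practice its mass $m$ is set to zero and its motion is replaced by a diffusion. Birrell, Hottovy, Volpe and Wehr \cite{BHVW} justified this on a compact manifold, for damping with positive definite symmetric part. They identified the limit, including its noise-induced drift, and proved that the $q$th moment of the uniform error on $[0,T]$ is $O(m^\kappa)$ for all $\kappa<q/2$. In this paper we compute the error to leading order and determine how much of the compactness is needed.

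We begin with a heuristic account of the basic example, in which the force vanishes and the damping and noise coefficients equal the identity. The limit is then Brownian motion, and we call this the \emph{Brownian case}. If the noise were switched off at time $t$, a particle with position $x^m_t$ and momentum $p_t$ would come to rest at $\exp_{x^m_t}(p_t)$. This resting point follows the Brownian path to within $O(\sqrt m)$. The main error is therefore $p_t$ itself, an Ornstein--Uhlenbeck process with variance $m/2$ and correlation time $m$. By the theory of Gaussian maxima \cite{Pickands}, its largest value is about $\sqrt{m\log(1/m)}$.

This picture is valid only where the manifold is nearly flat at scale $\sqrt m$. If the curvature is unbounded then, for every $m$, there may be regions in which the particle behaves quite differently from a Brownian motion. Convergence in $L^q$ requires that these regions do not carry it far away. We will show that their volume alone can guarantee this.

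The early history of the small mass limit is told in \cite{Nelson}, and convergence to Brownian motion on manifolds goes back to works such as \cite{Dowell,Bismut}. In Euclidean space, the limit for state-dependent damping was found in \cite{HMVW}. Convergence in probability was extended to unbounded coefficients in \cite{HHV}, by a localization that we also use, and to damping whose eigenvalues merely have positive real parts in \cite{LW}. The Euclidean error is $O(m^{1/2})$ at a fixed time and $O(m^{1/2-\delta})$ uniformly in time \cite{BW1}; higher order approximations are constructed in \cite{BW2}. Recently Li, Xie, Yang and Zhang \cite{LXYZ} proved a fixed-time central limit theorem in $\R^n$. They split the error into a slow part and a velocity term, and observed that the error divided by $\sqrt m$ is generally not tight in path space. For noncompact manifolds, Perruchaud \cite{Perruchaud} proves convergence in law of a class of kinetic motions under stochastic completeness. X.-M. Li \cite{Li} obtains convergence in Wasserstein distance for related random differential equations, assuming a positive injectivity radius and a Lyapunov function with controlled second derivatives.

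Our correctors are frame bundle versions of the linear and quadratic correctors used in \cite{LXYZ}, a method that goes back to \cite{PSV}. The volume argument adapts the iteration by which Grigor'yan proved his test for stochastic completeness \cite{Grigoryan}; see \cite{HQ} for the corresponding escape rates of Brownian motion, and \cite{AIN} for weighted energy estimates for kinetic equations in $\R^n$. Our process is degenerate and nonreversible, its invariant measure is in general unknown, and it starts from a single point. The work lies in overcoming this uniformly in $m$.

\subsection{Summary of the Main Results}

Let $(M,g)$ be a connected $n$-dimensional Riemannian manifold without boundary, with distance $d_M$ and curvature tensor $\Rm$. Let $\pi:F_O(M)\to M$ be its orthogonal frame bundle and $H_v$, $v\in\R^n$, the canonical horizontal vector fields. As in \cite{BHVW}, we consider
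\begin{equation}\label{SDE}
du^m_t=H_{v^m_t}(u^m_t)dt,\qquad m\,dv^m_t=[F(u^m_t)-\gamma(u^m_t)v^m_t]dt+\sigma(u^m_t)dW_t,
\end{equation}
with a fixed initial condition $(u_0,v_0)$. Here $F$ and $\gamma$ are a smooth vector field and a smooth $\binom11$ tensor field on $M$, read in the frame $u$, the map $\sigma:F_O(M)\to\R^{n\times k}$ is smooth, and $W$ is a Wiener process in $\R^k$.

Throughout, the eigenvalues of $\gamma$ have positive real parts. We write $\gamma^s$ for its symmetric part, $\Sigma=\sigma\sigma^T$, and $J$ for the solution of $\gamma J+J\gamma^T=\Sigma$. The limiting process of \cite{BHVW} starts at $u_0$ and satisfies, for all smooth $f$ and up to its explosion time,
\begin{equation}\label{limit}
df(u_t)=\Big(H_{\gamma^{-1}F}[f]+J^{\beta\alpha}H_\alpha\big[(\gamma^{-1})^\mu_\beta H_\mu[f]\big]\Big)(u_t)dt+H_{\gamma^{-1}\sigma}[f](u_t)dW_t.
\end{equation}
Set $x^m_t=\pi(u^m_t)$, $x_t=\pi(u_t)$, $\rho=d_M(x_0,\cdot)$ and $V(r)=\vol\{\rho\le r\}$.

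Let $\cP$ be the component of $F_O(M)$ containing $u_0$, with its canonical metric $G_0$ and distance $d_0$ (see Section \ref{sec:frame}). Let $d$ be the distance of any Riemannian metric $G\le CG_0$ on $\cP$. If $M$ is compact, every metric qualifies. Define the positive definite matrix $D(u)$ and the number $\lambda(u)$ by
\[
|D(u)z|=|H_{\gamma^{-1}(u)z}(u)|_G\quad(z\in\R^n),\qquad \lambda=\|DJD^T\|,
\]
with the operator norm. For $G=G_0$ we have $\lambda=\|\gamma^{-1}J(\gamma^{-1})^T\|$.

\begin{assumption}\label{A1}
$M$ is complete. The tensors $\Rm,\nabla\Rm,F,\nabla F,\gamma,\nabla\gamma,\nabla^2\gamma$ are bounded, and $\sigma$ is bounded and Lipschitz for $d_0$. The real parts of the eigenvalues of $\gamma$ are bounded away from zero. Finally, either $M$ is compact or $\gamma^s\ge0$.
\end{assumption}

This holds automatically on a compact manifold, and it involves no injectivity radius. Under Assumption \ref{A1}, Theorem \ref{thm1} states that
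\begin{equation}\label{exact}
\frac{\sup_{t\le T}d(u^m_t,u_t)}{\sqrt{2m\log(1/m)}}\longrightarrow\max_{t\le T}\sqrt{\lambda(u_t)}\qquad\text{as }m\to0
\end{equation}
in every $L^q$. On an arbitrary manifold the same holds in probability before explosion. Our second set of hypotheses does not mention curvature.

\begin{assumption}\label{A2}
$M$ is complete and $\Sigma$ comes from a tensor field on $M$. The tensors $F,\gamma,\Sigma,\nabla J$ are bounded, $\gamma^s$ and $\Sigma$ are uniformly positive definite, and
\begin{equation}\label{volume}
\lim_{R\to\infty}\int_{\sqrt{\log R}}^R\frac{r\,dr}{r^2+\log^+V(r)}=\infty.
\end{equation}
\end{assumption}

\req{volume} holds if $\log V(r)=O(r^2\log r)$. By volume comparison, this covers every complete manifold with $\mathrm{Ric}\ge-C(1+\rho^2)$. Under Assumption \ref{A2}, Theorem \ref{thm2} states that
\begin{equation}\label{conv}
\lim_{m\to0}E[\sup_{t\le T}d(u^m_t,u_t)^q]=0\qquad\text{for all }T,q>0.
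\end{equation}
Section \ref{sec:sharp} shows that these results are sharp in five respects.
\begin{enumerate}
\item No other coupling of the two processes improves the order $\sqrt{m\log(1/m)}$.
\item The last condition of Assumption \ref{A1} cannot be dropped.
\item For regular volume bounds, \req{volume} cannot be weakened.
\item Under Assumption \ref{A2} the convergence can be arbitrarily slow.
\item \req{volume} cannot be replaced by finiteness of all moments of the limit.
\end{enumerate}
We do not know whether the bound on $\nabla\Rm$ is needed for \req{exact}.

Below, $0<m\le1/2$, $\eps=\sqrt m$ and $\ell_m=\sqrt{2\log(1/m)}$. Constants $C,c>0$ may depend on $T$, $q$ and the data, but not on $m$. We write $\|\cdot\|_q$ for the norm of $L^q(P)$, and $O(m^\infty)$ for a quantity that is $O(m^N)$ for all $N$. In upper bounds it suffices to treat $q\ge2$.

\section{Stochastic Calculus on the Frame Bundle}\label{sec:frame}

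Give $\fp=\R^n\oplus\mathfrak{o}(n)$ its standard Euclidean norm. For $\xi\in\fp$, let $\cX_\xi$ be the sum of the horizontal and the fundamental vertical vector fields defined by the two components of $\xi$. These fields parallelize $\cP$. Define the $\fp$-valued one-form $\omega$ by $\omega(\cX_\xi)=\xi$, and set
\[
G_0=|\omega|^2,\qquad [\xi,\eta]_u=\omega([\cX_\xi,\cX_\eta](u)).
\]
By the structure equations \cite{Hsu}, $[\cdot,\cdot]_u$ is a constant bilinear map plus a term linear in the curvature, read in the frame $u$. In this section we impose Assumption \ref{A1}, so this bracket is bounded and Lipschitz in $u$. Since $\cP$ is complete, the time-one flow $\Psi(u,\xi)$ of $\cX_\xi$ is defined everywhere, and $d_0(u,\Psi(u,\xi))\le|\xi|$.

We say that a semimartingale $y_t$ in $\cP$ has \emph{drift} $\alpha_t$ and \emph{noise} $a_t$ if
\[
\int_0^t\omega(\circ\,dy_s)=\int_0^t\alpha_sds+\int_0^ta_sdW_s,
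\]
the last integral being an It\^o integral.

\begin{lemma}\label{lem:psi}
Write $\Psi^*\omega=A(u,\xi)\omega+B(u,\xi)d\xi$. Uniformly in $u$ and $|\xi|\le1$,
\begin{equation}\label{AB}
A=I-[\xi,\cdot]_u+O(|\xi|^2),\qquad B=I-\tfrac12[\xi,\cdot]_u+O(|\xi|^2).
\end{equation}
If $y_t$ has drift $\alpha$ and noise $a$, and $d\xi_t=\beta\,dt+e\,dW_t$ with $|\xi_t|\le1$, then $\Psi(y_t,\xi_t)$ has noise $Aa+Be$ and drift
\begin{equation}\label{ito}
A\alpha+B\beta+O\big(|a||e|+|\xi|(|a|^2+|e|^2)\big).
\end{equation}
\end{lemma}
\begin{proof}
Vary $(u,\xi)$ in the direction $(\cX_a,e)$, where $a,e\in\fp$, and let $j(r)$ be the value of $\omega$ on the resulting variation of $\Psi(u,r\xi)$. The identity $d\omega(\cX_\xi,\cX_\eta)=-[\xi,\eta]$ gives
\[
j'(r)=e-K(r)j(r),\qquad j(0)=a,\qquad K(r)=[\xi,\cdot]_{\Psi(u,r\xi)},
\]
and $j(1)=Aa+Be$. Since $K(r)=[\xi,\cdot]_u+O(|\xi|^2)$, we obtain \req{AB} and $|j(r)|\le C(|a|+|e|)$. By the latter bound, the derivative of $K(r)$ in the same direction is $[e,\cdot]_u+O(|\xi|(|a|+|e|))$. Differentiating the linear equation, we find that the derivatives of $A$ and $B$ are $\dot A=-[e,\cdot]_u$ and $\dot B=-\frac12[e,\cdot]_u$, up to errors of that size.

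The Stratonovich chain rule now gives the stated noise, and the drift $A\alpha+B\beta$ plus the sum of $\frac12(\dot Aa+\dot Be)$ over the columns of $(a,e)$. As $[e,e]_u=0$, \req{ito} follows.
\end{proof}

Define a $\fp$-valued quadratic form in $z\in\R^n$ by
\[
Q(u,z)=H_z[\gamma^{-1}](u)\,z+\tfrac12[z,\gamma^{-1}z]_u,
\]
and let $\bar Q(u)$ be its mean under the centered Gaussian law with covariance $J(u)$.

\begin{lemma}\label{lem:limit}
The process $u_t$ has drift $b(u_t)$ and noise $\hat\sigma(u_t)$, where $b=\gamma^{-1}F+\bar Q$ and $\hat\sigma=\gamma^{-1}\sigma$. These functions are bounded and Lipschitz.
\end{lemma}
\begin{proof}
Having this drift and noise means that, for all smooth $f$,
\[
df(u_t)=\big(\cX_b[f]+\tfrac12(\hat\sigma\hat\sigma^T)^{\mu\alpha}H_\alpha H_\mu f\big)dt+H_{\hat\sigma}[f]dW_t.
\]
The Lyapunov equation gives $\hat\sigma\hat\sigma^T=\gamma^{-1}J+(\gamma^{-1}J)^T$, so
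\[
(\gamma^{-1}J)^{\mu\alpha}H_\alpha H_\mu=\tfrac12(\hat\sigma\hat\sigma^T)^{\mu\alpha}H_\alpha H_\mu+\tfrac12(\gamma^{-1}J)^{\mu\alpha}[H_\alpha,H_\mu].
\]
Hence the equation above is \req{limit}. The matrices $\gamma(u)$ lie in a compact set of matrices with spectrum in the open right half-plane. Near this set, inversion and the solution of Lyapunov equations are smooth operations. This proves the last claim.
\end{proof}

\section{Exponential Bounds on the Momentum}

The rescaled velocity $z_t=\eps v^m_t$ satisfies
\[
du^m_t=\eps^{-1}H_{z_t}dt,\qquad dz_t=(\eps^{-1}F-\eps^{-2}\gamma z_t)dt+\eps^{-1}\sigma\,dW_t.
\]
Under either assumption there is no explosion, since $F,\gamma,\sigma$ are bounded and $M$ is complete. The generator is
\[
L=\eps^{-2}L_0+\eps^{-1}L_1,\qquad L_0=-\gamma z\cdot\partial_z+\tfrac12\tr(\Sigma\,\partial_z^2),\qquad L_1=H_z+F\cdot\partial_z.
\]
For $0<\delta\le1$, let $J_\delta$ solve $\gamma J_\delta+J_\delta\gamma^T=\Sigma+\delta I$. Under Assumption \ref{A1} it is Lipschitz, $J_\delta\ge c\delta I$, and $J_\delta=J+O(\delta)$.

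\begin{lemma}\label{lem:exp}
Consider either of the following cases.
\begin{enumerate}[(i)]
\item Assumption \ref{A1} holds, $U=\frac12z\cdot J_\delta^{-1}z$, and $\tau=\inf\{t:|z_t|\ge\eps^{-1/4}\}$.
\item Assumption \ref{A2} holds, $U=\delta|z|^2$ with $\delta$ small enough, and $\tau=\infty$.
\end{enumerate}
Then $U_t=U(u^m_t,z_t)$ satisfies, for all $t,r\ge0$,
\[
E[e^{U_t};\,t<\tau]\le C_\delta,\qquad P\big(\sup_{t\le T\wedge\tau}U_t\ge r\big)\le C_\delta m^{-1}e^{-r}.
\]
\end{lemma}
\begin{proof}
In case (i), the equation for $J_\delta$ gives
\[
mLe^U=e^U\big(\tfrac12\tr(\Sigma J_\delta^{-1})-\tfrac\delta2|J_\delta^{-1}z|^2+\eps L_1U\big),
\]
and $\eps|L_1U|\le C_\delta\eps(|z|+|z|^3)$ is bounded before $\tau$. In case (ii),
\[
mLe^U=e^U\big(\delta\tr\Sigma-2\delta z\cdot\gamma z+2\delta^2z\cdot\Sigma z+2\eps\delta F\cdot z\big).
\]
In both cases $mLe^U\le e^U(C-c|z|^2)\le C'-e^U$ before $\tau$. Therefore $e^{t/m}(e^{U_t}-C')$ and $e^{U_t}+C'(T-t)/m$, stopped at $\tau$, are supermartingales. The first gives the first bound. The second is nonnegative on $[0,T]$, and the maximal inequality gives the second bound.
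\end{proof}

In particular, in case (i),
\begin{equation}\label{zbounds}
P(\tau\le T)=O(m^\infty),\qquad \sup_t\|z_t1_{t<\tau}\|_q\le C,\qquad \big\|\sup_{t\le T\wedge\tau}|z_t|\big\|_q\le C\ell_m,
\end{equation}
and $\sup_{t\le T}|z_t|\le C\ell_m$ with probability tending to one.

\section{Convergence of the Resting Point}

We now make precise the first claim of the introduction: after a displacement by $m\gamma^{-1}v^m_t$, the uniform error is $O(\sqrt m)$.

\begin{proposition}\label{prop:rest}
Under Assumption \ref{A1}, $u_t$ does not explode, and
\begin{gather}
\big\|\sup_{t\le T}d_0\big(\Psi(u^m_t,\eps\gamma^{-1}(u^m_t)z_t),u_t\big)\big\|_q\le C\eps,\label{rest}\\
\sup_{t\le T}\|d_0(u^m_t,u_t)\|_q\le C\eps,\qquad \big\|\sup_{t\le T}d_0(u^m_t,u_t)\big\|_q\le C\eps\ell_m.\label{upper}
\end{gather}
\end{proposition}
\begin{proof}
We may take $m$ small. The strategy is to construct a process near the resting point that almost solves the limiting equation, compare it with $u_t$ up to a stopping time, and then remove the stopping.

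\emph{The corrected process.} Let $\chi_1=\gamma^{-1}z$, so that $L_0\chi_1=-z$. Write a component of $Q$ as $z\cdot Sz$ with $S$ symmetric, and let the same component of $\chi_2$ be $z\cdot Nz$, where $\gamma^TN+N\gamma=S$. Since $\tr(\Sigma N)=\tr(JS)$, we have $L_0\chi_2=\bar Q-Q$. The coefficients of $\chi_2$ are bounded and Lipschitz. For $t\le\tau$ put
\[
\xi_t=(\eps\chi_1+\eps^2\chi_2)(u^m_t,z_t),\qquad y_t=\Psi(u^m_t,\xi_t),\qquad r_t=\eps(1+|z_t|)^3.
\]
Then $|\xi_t|\le C\eps|z_t|\le1$, $r_t\le8$, and
\[
d\xi_t=\big(-\eps^{-1}z+H_z[\gamma^{-1}]z+\gamma^{-1}F+\bar Q-Q+O(r_t)\big)dt+(\hat\sigma+O(r_t))dW_t.
\]
The process $u^m$ has drift $\eps^{-1}z$ and no noise. In Lemma \ref{lem:psi} the two singular terms combine to
\[
\eps^{-1}(A-B)z=\tfrac12[z,\gamma^{-1}z]_{u^m_t}+O(r_t),
\]
and so $Q$ cancels. Since $d_0(u^m_t,y_t)=O(r_t)$, we conclude that $y_t$ has drift $b(y_t)+O(r_t)$ and noise $\hat\sigma(y_t)+O(r_t)$.

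\emph{Comparison with the limit.} Choose $\delta_0\in(0,1)$ so that $\|B(u,\eta)-I\|\le1/2$ for $|\eta|\le\delta_0$. The map $(u,\eta)\mapsto(u,\Psi(u,\eta))$ is a local diffeomorphism near this set. We lift the path $(u_t,y_t)$ through it, starting from $\eta_0=\xi_0=O(m)$. This gives an It\^o process $\eta_t$ with $y_t=\Psi(u_t,\eta_t)$, up to
\[
\tau_1=T\wedge\tau\wedge\inf\{t:|\eta_t|=\delta_0\}.
\]
Indeed, until then $d_0(u_t,y_t)\le\delta_0$, so $(u_t,\eta_t)$ stays in a compact set. Hence $u$ cannot explode and the lift can be continued.

Write $d\eta_t=\beta\,dt+e\,dW_t$ and compute the noise and drift of $y_t$ a second time, by Lemmas \ref{lem:psi} and \ref{lem:limit}. The noise gives $A\hat\sigma(u_t)+Be=\hat\sigma(y_t)+O(r_t)$, so $|e|\le C(|\eta_t|+r_t)\le C'$. The drift then gives
\[
Ab(u_t)+B\beta+O(|e|+|\eta_t|)=b(y_t)+O(r_t),
\]
so $|\beta|\le C(|\eta_t|+r_t)$. By the Burkholder--Davis--Gundy and Gronwall inequalities and \req{zbounds},
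\begin{equation}\label{eta}
E[\sup_{t\le\tau_1}|\eta_t|^q]\le C|\eta_0|^q+C\int_0^TE[r_t^q;\,t<\tau]dt\le C\eps^q.
\end{equation}
As $q$ is arbitrary, the event $\cG=\{\tau_1=T<\tau\}$ satisfies $P(\cG^c)=O(m^\infty)$. The law of $u$ does not depend on $m$, so $u$ does not explode. On $\cG$ we have $\eps^2|\chi_2|\le C\eps$. Thus \req{eta} and \req{zbounds} prove \req{rest} and \req{upper} with the expectations restricted to $\cG$.

\emph{The exceptional event.} If $M$ is compact, distances are bounded and we are done. Otherwise $\gamma^s\ge0$. With $p_t=mv^m_t$, the process $(1+|p_t|^2)^{1/2}$ has drift bounded above and bounded diffusion coefficient, uniformly in $m$. Hence
\[
\|\sup_{t\le T}|p_t|\|_q\le C,\qquad \|\sup_{t\le T}d_0(u_0,u^m_t)\|_q\le C/m.
\]
On $\cG$ we have $d_0(u^m_t,u_t)\le2$, so $P(\sup_{t\le T}d_0(u_0,u_t)>m^{-2}+2)=O(m^\infty)$. This supremum therefore has all moments. All the distances in the statement are thus $O(1/m)$ in $L^{2q}$, and $\cG^c$ contributes $O(m^\infty)$ by the Cauchy--Schwarz inequality.
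\end{proof}

\section{Calculation of the Uniform Error}

\begin{lemma}\label{lem:max}
If $M$ is compact then $\ell_m^{-1}\sup_{t\le T}|D(u^m_t)z_t|\to\max_{t\le T}\sqrt{\lambda(u_t)}$ in probability.
\end{lemma}
\begin{proof}
By \req{upper}, $u^m\to u$ uniformly in probability. With $U$ as in Lemma \ref{lem:exp}(i), we have $|Dz|^2\le2U\|DJ_\delta D^T\|$, and $2\sup_{t\le T}U_t\le(1+\delta)\ell_m^2$ with probability $1-O(m^\delta)$. Letting $\delta\to0$ gives the upper bound.

For the lower bound, fix $K\ge1$ and let $t_j=jKm$. A subscript $j$ on a coefficient denotes its value at $u^m_{t_j}$. Variation of constants gives
\[
z_{t_{j+1}}=e^{-K\gamma_j}z_{t_j}+N_j+e_j,\qquad N_j=\eps^{-1}\int_{t_j}^{t_{j+1}}e^{-(t_{j+1}-s)\gamma_j/m}\sigma_j\,dW_s,
\]
where
\[
e_j=\int_{t_j}^{t_{j+1}}e^{-(t_{j+1}-s)\gamma_j/m}\big[(\eps^{-1}F-\eps^{-2}(\gamma-\gamma_j)z_s)ds+\eps^{-1}(\sigma-\sigma_j)dW_s\big].
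\]
Before $\tau$, the frame moves by at most $K\eps^{3/4}$ in one step. Stopping the integrals at $\tau$, we get $\|e_j1_{\tau>T}\|_8\le C_K\eps^{1/2}$ when $t_{j+1}\le T$. There are $O(\eps^{-2})$ steps, so $\max_j|e_j|\to0$ in probability.

Given the past at time $t_j$, the vector $N_j$ is centered Gaussian with covariance $J_j-e^{-K\gamma_j}J_je^{-K\gamma_j^T}$. The top eigenvalue of the conditional covariance of $D_jN_j$ is therefore $\lambda_j'=\lambda(u^m_{t_j})+O(e^{-cK})$. Projecting on a measurably chosen top eigenvector gives $|D_jN_j|\ge(\lambda'_j)^{1/2}g_j$, with $g_j$ standard normal given the past. If $\lambda_j'=0$, let $g_j$ be the normalized increment of $W^1$. The $g_j$ are then independent. With probability tending to one, for all $j$,
\[
|D(u^m_{t_{j+1}})z_{t_{j+1}}|\ge(\lambda'_j)^{1/2}g_j-(Ce^{-cK}+o(1))\ell_m.
\]
For each fixed interval $I\subset[0,T]$ of positive length, the maximum of $g_j/\ell_m$ over the steps contained in $I$ tends to $1$ in probability. Apply this to the intervals of a finite partition of $[0,T]$. Since $\lambda(u_t)$ is continuous, the lower bound follows on letting the mesh tend to zero and $K\to\infty$.
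\end{proof}

To pass to other manifolds we localize. Let $\Omega\ni x_0$ be open and relatively compact in a noncompact $M$. Doubling a smooth compact domain that contains $\bar\Omega$ in its interior gives a closed manifold. Extend $g$ and $G$ from a neighborhood of $\bar\Omega$, and use the coefficients $\chi F$, $\chi\gamma+(1-\chi)I$ and $\chi\sigma$, where the cutoff $\chi$ equals one near $\bar\Omega$. The new system satisfies Assumption \ref{A1}. Its solutions agree with the original ones until they leave a neighborhood of $\bar\Omega$, and small distances over $\bar\Omega$ are unchanged. Thus \req{upper} implies, on any manifold,
\begin{equation}\label{fatou}
P(x_t\text{ leaves }\bar\Omega\text{ by time }T)\le\liminf_{m\to0}P(x^m_t\text{ leaves }\bar\Omega\text{ by time }T).
\end{equation}

\begin{theorem}\label{thm1}
Let $T>0$. On any manifold, \req{exact} holds in probability on the event that $u$ has not exploded by time $T$. Under Assumption \ref{A1}, and in particular on every compact manifold, it holds in $L^q$ for all $q>0$. Consequently, under that assumption,
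\[
\lim_{m\to0}\frac{E[\sup_{t\le T}d(u^m_t,u_t)^q]}{(2m\log(1/m))^{q/2}}=E[\max_{t\le T}\lambda(u_t)^{q/2}].
\]
The same statements hold for $d_M(x^m_t,x_t)$, with $\lambda=\|\gamma^{-1}J(\gamma^{-1})^T\|$.
\end{theorem}
\begin{proof}
If $M$ is compact then $d(u,\Psi(u,\xi))=|\cX_\xi(u)|_G+O(|\xi|^2)$ uniformly. By \req{rest} and \req{zbounds},
\[
\eps^{-1}\sup_{t\le T}\big|d(u^m_t,u_t)-\eps|D(u^m_t)z_t|\big|
\]
is bounded in probability. Lemma \ref{lem:max} now gives \req{exact} in probability. For $d_M$, use $\pi\Psi(u,w)=\exp_{\pi(u)}(uw)$, $w\in\R^n$, in the same way.

For general $M$, localization gives the convergence on the event that $x_t\in\Omega$ for all $t\le T$, and we let $\Omega$ exhaust $M$. Under Assumption \ref{A1}, the ratio in \req{exact} is bounded in every $L^q$ by \req{upper}, so it converges in every $L^q$.
\end{proof}

\subsection{Two Special Cases}

\begin{corollary}[Thermal Equilibrium]
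Suppose Assumption \ref{A1} holds and $\Sigma=\vartheta(\gamma+\gamma^T)$ for a constant $\vartheta>0$. Then $J=\vartheta I$, and for $d=d_0$ the limit in \req{exact} is $\sqrt\vartheta\max_{t\le T}\|\gamma^{-1}(x_t)\|$.
\end{corollary}

\begin{corollary}[The Brownian Case]
If $M$ is complete, $\Rm$ and $\nabla\Rm$ are bounded, $F=0$ and $\gamma=\sigma=I$, then
\[
\frac{\sup_{t\le T}d_M(x^m_t,x_t)}{\sqrt{m\log(1/m)}}\to1\quad\text{in every }L^q.
\]
\end{corollary}

In both cases $\nabla J=0$, so Assumption \ref{A2} places no condition on any derivative.

\section{The Zero Mass Limit Without Curvature Bounds}

In this section we impose Assumption \ref{A2}. Since $\Sigma$ is a tensor, $Z_t=u^m_tz_t=\eps\dot x^m_t$ is a diffusion on $TM$. Its generator is $L$, with $H_z$ read as the geodesic vector field. Let $\cN_x$ be the centered Gaussian measure on $T_xM$ with covariance $J(x)$, and set
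\[
\mu(dx,dz)=\vol(dx)\,\cN_x(dz).
\]
Note that $cI\le J\le CI$. We will estimate exit probabilities in $L^2(\mu)$, although $\mu$ need not be invariant.

\subsection{Two Lemmas}

The first lemma replaces the fixed initial condition by $\mu$, at a cost independent of $m$. Its proof combines an approximation with a short smoothing step, in the spirit of \cite{FP}. We need the following special case of \cite[Theorem 1.1]{DM}. Suppose that
\begin{equation}\label{DM}
dX_s=Y_sds,\qquad dY_s=f(s,X_s,Y_s)ds+a(s,X_s,Y_s)dW_s
\end{equation}
in $\R^{2n}$, where $f$ and $a$ are bounded and uniformly Lipschitz in $(X,Y)$, and $aa^T$ is uniformly positive definite. Then $(X_1,Y_1)$ has a density, bounded by a constant that depends only on $n$ and these bounds.

\begin{lemma}\label{lem:dom}
For each $q$ there are $C$ and $N$, depending only on $q$, $v_0$ and the data on $\{\rho<1\}$, with the following property. If $C\le R\le1/m$ and $t_*=R^{-1}+mR^{-2}$, then
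\[
P\big(\sup_{t\le t_*}\rho(x^m_t)\ge1\big)\le CR^{-q},\qquad E[h(Z_{t_*})]\le CR^N\int_{\{\rho<1\}}h\,d\mu+CR^{-q}
\]
for every measurable $h:TM\to[0,1]$.
\end{lemma}
\begin{proof}
Fix $r_1<1$ so that $\{\rho\le r_1\}$ lies in a chart. We will see that the particle stays in $\{\rho<r_1\}$ up to $t_*$ with probability $1-O(R^{-q})$. Only the law of $Z$ until it leaves this ball then matters. By localization we may assume that $M$ is compact, extending $\Sigma$ as $\chi\Sigma+(1-\chi)I$ and taking $\sigma=\Sigma^{1/2}$.

By \req{limit}, $x_t$ is now an elliptic diffusion with smooth coefficients on a compact manifold. Its density at time $t_1=1/R$ is therefore at most $CR^{n/2}$. Let $\cG$ be the event that
\[
\sup_{t\le t_1}\rho(x_t)<\frac{r_1}4,\quad \sup_{t\le t_1}d_M(x^m_t,x_t)<\frac{r_1}4,\quad d_M(x^m_{t_1},x_{t_1})\le R\eps,\quad |z_{t_1}|^2\le K\log R.
\]
For large $K$ we have $P(\cG^c)\le CR^{-q}$. This follows from the small-time exit estimate for $x_t$, \req{upper}, Lemma \ref{lem:exp} and $m\le1/R$. For every $y\in M$,
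\begin{equation}\label{smallball}
P\big(\cG,\ d_M(x^m_{t_1},y)\le\eps\big)\le P\big(d_M(x_{t_1},y)\le(R+1)\eps\big)\le CR^{3n/2}\eps^n.
\end{equation}

It remains to smooth the law below scale $\eps$. Write $Z=(x,w)$ in the chart and condition on a value $Z_{t_1}=(\bar x,\bar w)$ allowed by $\cG$. At time $t_1+mR^{-2}s$, $0\le s\le1$, put
\[
x=\bar x+\eps R^{-2}s\bar w+\eps R^{-3}X_s,\qquad w=\bar w+R^{-1}Y_s.
\]
In law, $(X,Y)$ solves \req{DM} from the origin, with
\[
f=R^{-1}\big(\eps F(x)-\eps\Gamma_x(w,w)-\gamma(x)w\big),\qquad a=\Sigma(x)^{1/2},
\]
where $\Gamma$ denotes the Christoffel symbols and all tensors are written in the chart. On the convex set $\{|X|,|Y|\le R\}$ these coefficients satisfy the hypotheses of the cited theorem, uniformly in $m$ and large $R$. Extend them by projecting onto this set. The solution leaves the set by time $1$ with probability at most $Ce^{-cR^2}$.

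On the event that it does not, the conditional law of $Z_{t_*}$ has Lebesgue density at most $C\eps^{-n}R^{4n}$, supported where $d_M(x,\bar x)\le\eps$ and $|w|^2\le C\log R$. For large $R$ the particle also remains in $\{\rho<r_1\}$. Averaging over $\cG$ and using \req{smallball}, the factor $\eps^{-n}$ cancels and we obtain a density at most $CR^{6n}$. On its support, the density of $\mu$ is bounded below by a negative power of $R$. This completes the proof.
\end{proof}

Next, let $\Omega\subset M$ be open and relatively compact, and let $\kappa>0$. Denote by $h(t,Z)$ the probability that the process started at $Z$ has position outside $\bar\Omega$ at some time $s<t$, with $|z|<\kappa/\eps$ throughout $[0,s]$. Suppose that $\Omega\supset\{\rho<1\}$ and $C\le R\le1/m$. By Lemma \ref{lem:exp}(ii), $P(\sup_{t\le T}|z_t|\ge\kappa/\eps)=O(m^\infty)$. Hence Lemma \ref{lem:dom}, the Markov property at $t_*$ and the Cauchy--Schwarz inequality give
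\begin{equation}\label{exit}
P(x^m_t\text{ leaves }\bar\Omega\text{ by time }T)\le CR^{-q}+CR^N\Big(\int_{\{\rho<1\}}h(T,\cdot)^2d\mu\Big)^{1/2}.
\end{equation}

To avoid degenerate boundary problems, we replace $L$ by $L+\nu\Delta_\mu$, $0<\nu\le1$. Here $\Delta_\mu$ is the weighted Laplacian of the Sasaki metric on $TM$ that is symmetric in $L^2(\mu)$. Let $h_\nu(t,Z)$ be the probability that the new diffusion exits $\{x\in\Omega,\ |z|<\kappa/\eps\}$ by time $t$, and does so over $\partial\Omega$. Local parabolic regularity shows that, over $\Omega$, it solves $\partial_th_\nu=(L+\nu\Delta_\mu)h_\nu$ and is smooth up to $t=0$ and $|z|=\kappa/\eps$, where it vanishes. We extend it by zero to larger $|z|$. The diffusions converge locally in law as $\nu\to0$, and the event defining $h$ is open in path space. Therefore $h\le\liminf_{\nu\to0}h_\nu$, and $L^2$ bounds pass from $h_\nu$ to $h$ by Fatou's lemma.

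\begin{lemma}\label{lem:energy}
There are $\kappa,C_0>0$, independent of $m$, $\nu$ and $\Omega$, such that every Lipschitz function $\phi$ on $M$ with compact support in $\Omega$ satisfies
\[
\int\phi^2\,\partial_t(h_\nu^2)\,d\mu\le C_0\int(\phi^2+|\nabla\phi|^2)h_\nu^2\,d\mu.
\]
\end{lemma}
\begin{proof}
The measure $\cN_x$ is invariant for $L_0$, and the vector field $L_1$ preserves the Liouville measure. Let $w$ be the result of applying $L_1$ to the logarithm of the density of $\mu$ with respect to the Liouville measure. It is an odd polynomial in $z$, and $|w|\le C(|z|+|z|^3)$ because $F$ and $\nabla J$ are bounded. Integration by parts gives
\begin{align}\label{energy}
\int\phi^2\partial_t(h_\nu^2)d\mu\le&-\eps^{-2}\int\phi^2|\Sigma^{1/2}\partial_zh_\nu|^2d\mu-\eps^{-1}\int\big(2\phi\,d\phi(z)+\phi^2w\big)h_\nu^2d\mu\\
&+2\nu\int|\nabla\phi|^2h_\nu^2d\mu.\notag
\end{align}
We estimate the second term in each fiber. Let $f$ be the restriction of $h_\nu$ to $T_xM$, $\bar f$ its mean, and $\|\cdot\|$ the norm of $L^2(\cN_x)$. Gaussian integration by parts and the Gaussian Poincar\'e inequality give
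\[
\Big|\int zf^2d\cN_x\Big|\le C\|f\|\,\|\partial_zf\|,\qquad \int(1+|z|^2)(f-\bar f)^2d\cN_x\le C\|\partial_zf\|^2.
\]
We may replace $w$ by $\tilde w=w1_{|z|<\kappa/\eps}$. This function is odd, so it has mean zero, and $|\tilde w|\le C\kappa\eps^{-1}(1+|z|^2)$. Expanding $f^2$ about $\bar f$, we obtain
\[
\Big|\int\tilde wf^2d\cN_x\Big|\le C\|f\|\,\|\partial_zf\|+C\kappa\eps^{-1}\|\partial_zf\|^2.
\]
The fiber thus contributes at most
\[
-(c-C\kappa)\eps^{-2}\phi^2\|\partial_zf\|^2+C\eps^{-1}|\phi|(|\phi|+|\nabla\phi|)\|f\|\,\|\partial_zf\|
\]
to the first two terms of \req{energy}. Choose $\kappa$ so that $C\kappa\le c/2$ and apply Young's inequality.
\end{proof}

\subsection{Uniform Moments and Convergence}

\begin{theorem}\label{thm2}
Under Assumption \ref{A2}, $u_t$ does not explode, and for all $T,q>0$,
\[
\sup_{0<m\le1/2}E[\sup_{t\le T}\rho(x^m_t)^q]<\infty,\qquad \lim_{m\to0}E[\sup_{t\le T}d(u^m_t,u_t)^q]=0.
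\]
\end{theorem}
\begin{proof}
We first show that for every $q$ and all large $R$, uniformly in $m$,
\begin{equation}\label{tail}
P\big(\sup_{t\le T}\rho(x^m_t)>R\big)\le CR^{-q}.
\end{equation}
Since $\rho(x^m_t)\le\eps^{-1}\int_0^T|z_s|ds$, Lemma \ref{lem:exp}(ii) bounds this probability by $C(\eps R)^{-2q}$. That suffices if $R\ge1/m$. For $R\le1/m$ we use \req{exit} with $\Omega=\{\rho<R\}$. Fix $K\ge2$ and put
\[
\Phi(r)=r^2+\log^+V(r),\qquad I(t,r)=e^{-C_0t}\int_{\{\rho\le r\}}h_\nu(t,\cdot)^2d\mu,\qquad \Delta(r)=\frac{r^2}{2C_0K\Phi(2r)}.
\]
We claim that if $1\le r<R/2$ and $0\le t_2-t_1\le\Delta(r)$, then
\begin{equation}\label{step}
I(t_2,r)\le I(t_1,2r)+4e^{-2Kr^2}.
\end{equation}

Let $\alpha=K\Phi(2r)$ and $\beta=2\alpha/r$, and for $t_1\le t\le t_2$ define
\[
f(y)=(e^{-\beta y_+}-e^{-\alpha})_+,\qquad \phi(t,x)=f\big(\rho(x)-r-\tfrac12C_0\beta(t_2-t)\big).
\]
The function $f$ vanishes for $y\ge r/2$, and $C_0\beta\Delta(r)=r$. Hence $\phi$ is supported in $\{\rho\le2r\}$. Wherever $f'\ne0$ we have $|f'|=\beta(f+e^{-\alpha})\le\beta$. So, almost everywhere,
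\[
\partial_t(\phi^2)+C_0|\nabla\phi|^2\le C_0|f'|(|f'|-\beta f)\le C_0\beta^2e^{-\alpha}.
\]
By Lemma \ref{lem:energy} and $h_\nu\le1$, the quantity $e^{-C_0t}\int\phi^2h_\nu^2d\mu$ increases over $[t_1,t_2]$ by at most $\Delta(r)C_0\beta^2e^{-\alpha}V(2r)=2\alpha e^{-\alpha}V(2r)$. Also $\phi\le1$, and $\phi(t_2,\cdot)^2\ge1-2e^{-\alpha}$ on $\{\rho\le r\}$. Therefore
\[
I(t_2,r)-I(t_1,2r)\le2(1+\alpha)e^{-\alpha}V(2r)\le4e^{-\alpha/2}V(2r)\le4e^{-2Kr^2},
\]
which is \req{step}.

Now let $r_j=2^{j-1}\sqrt{\log R}$, for those $j\ge0$ with $2r_j<R$. The intervals $[2r_j,4r_j]$ cover $[\sqrt{\log R},R]$. By \req{volume}, for large $R$,
\[
\sum_j\Delta(r_j)\ge\frac1{12C_0K}\int_{\sqrt{\log R}}^R\frac{r\,dr}{\Phi(r)}\ge T.
\]
We can thus iterate \req{step} from time $T$ down to time $0$, where $I$ vanishes. This gives
\[
I(T,r_0)\le4\sum_je^{-2Kr_j^2}\le CR^{-K/2}.
\]
Letting $\nu\to0$, the right side of \req{exit} is at most $CR^{-q}+CR^{N-K/4}$. Taking $K\ge4(N+q)$ proves \req{tail}, and with it the moment bound.

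By \req{fatou}, $x_t$ satisfies the same tail bound. Hence it does not explode, and $\sup_{t\le T}\rho(x_t)$ has all moments. Theorem \ref{thm1} now shows that $\sup_{t\le T}d(u^m_t,u_t)\to0$ in probability. If $M$ is orientable, the fibers of $\cP$ are connected and have a fixed diameter, so
\[
d(u^m_t,u_t)\le C\big(1+\rho(x^m_t)+\rho(x_t)\big).
\]
Uniform integrability completes the proof in this case. Otherwise, $\cP$ is the oriented frame bundle of the orientation cover. Balls about a lift of $x_0$ have volume at most $2V(r)$, so the argument applies on the cover.
\end{proof}

\section{Sharpness of the Results}\label{sec:sharp}

\subsection{Other Couplings}

\begin{proposition}
Suppose Assumption \ref{A1} holds and $\sigma(u_0)\ne0$. There is a $c>0$ such that
\[
P\big(\sup_{t\le T}d(u^m_t,u_t)\ge c\sqrt{m\log(1/m)}\big)\to1,
\]
uniformly over all couplings of the laws of $u^m$ and $u$.
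\end{proposition}
\begin{proof}
Choose $f\in C_c^\infty(M)$ so that the quadratic variation of $f(x_t)$ has positive derivative at $t=0$. The function $f\circ\pi$ is Lipschitz for $d$. Let $h=\theta m$ with $0<\theta<1$ fixed. By a time change and L\'evy's modulus of continuity, with probability tending to one, $f(x_t)$ changes by at least $c_1\sqrt{h\log(1/h)}$ over some interval of length at most $h$. With probability tending to one, $\sup_{t\le T}|z_t|\le C\ell_m$, and then $f(x^m_t)$ changes by at most $C_1\theta\sqrt{m\log(1/m)}$ over every such interval. Each event concerns only one marginal. On their intersection,
\[
2\sup_{t\le T}|f(x^m_t)-f(x_t)|\ge(c_1\sqrt\theta-C_1\theta)\sqrt{m\log(1/m)},
\]
and the constant is positive for small $\theta$.
\end{proof}

\subsection{Damping With Indefinite Symmetric Part}

\begin{proposition}
There is a system on $\R^3$ that satisfies Assumption \ref{A1} except for its last condition, and for which $E[|x^m_T-x_T|^q]\to\infty$ whenever $q\ge1$ and $qT>26$.
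\end{proposition}
\begin{proof}
Write $\R^3=\R\times\mathbb C$ and $p=mv=(p^1,p^\perp)$. Start at rest at the origin, take $F=0$, let one Wiener process act on $p^1$ with coefficient one, and set
\[
\gamma(x)p=\big(-p^1+2\,\mathrm{Re}(e^{-ix^1}p^\perp),\ 3p^\perp-2e^{ix^1}p^1\big).
\]
The eigenvalues of $\gamma$ are $1,1,3$. Along the trajectory, $w=e^{-ix^1}p^\perp$ satisfies
\[
m\dot w=-3w-ip^1(w+2i),\qquad dp^1=m^{-1}(p^1-2\,\mathrm{Re}\,w)dt+dW_t.
\]
The first equation gives $\frac m2\frac d{dt}|w+2i|^2\le-3|w+2i|^2+6|w+2i|$. Hence $|w+2i|\le2$ and $|\mathrm{Re}\,w|\le2$ at all times. The second then gives
\[
p^1_T\ge e^{T/m}\Big(\int_0^Te^{-s/m}dW_s-4\Big).
\]
The integral is Gaussian with variance asymptotic to $m/2$, so for small $m$ it exceeds $5$ with probability at least $e^{-26/m}$. Thus $\|p^1_T\|_q\ge e^{(T-26/q)/m}$. The first coordinate of $x^m_T$ differs from $p^1_T-W_T$ by at most $4T/m$. Finally, $x_T$ has all moments because its equation has bounded coefficients.
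\end{proof}

\subsection{The Volume Condition}

The remaining examples are in the Brownian case, with $v_0=0$. For each fixed $m$, the length of the particle's path then has all moments. On a surface with metric $dr^2+\psi(r)^2d\theta^2$, the radial part of Brownian motion satisfies
\begin{equation}\label{radial}
dr_t=d\beta_t+\frac{\psi'(r_t)}{2\psi(r_t)}dt,
\end{equation}
where $\beta$ is a real Wiener process. We set suprema of distances equal to $\infty$ in the event of explosion.

\begin{proposition}
Let $\Phi$ be smooth on $[1,\infty)$, with $\Phi(r)/r^2\ge1$ nondecreasing. In the Brownian case, \req{conv} holds on every complete manifold with $\log^+V=O(\Phi)$ if and only if
\[
\lim_{R\to\infty}\int_{\sqrt{\log R}}^R\frac{r\,dr}{\Phi(r)}=\infty.
\]
\end{proposition}
\begin{proof}
Sufficiency is Theorem \ref{thm2}. Suppose the integral is less than $T_0$ along a sequence $R\to\infty$. Take a rotationally symmetric plane with pole $x_0$, with $\psi$ nondecreasing and $\psi=e^\Phi$ for $r\ge1$. Then $\log^+V=O(\Phi)$. The drift in \req{radial} is nonnegative, and for $r\ge1$ it is $\Phi'/2\ge\Phi(r)/r$.

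With probability at least $c/R$, we have $\beta_1\ge\sqrt{\log R}+2$ and $|\beta_t-\beta_1|\le1$ on $[1,1+T_0]$. On this event, $y_t=r_t-(\beta_t-\beta_1)-1\le r_t$ satisfies $y_1\ge\sqrt{\log R}$ and $\dot y\ge\Phi(y)/y$. So $r_t$ reaches $R$ by time $T=1+T_0$. It follows that $E[\sup_{t\le T}\rho(x_t)^2]=\infty$, and hence $E[\sup_{t\le T}d_M(x^m_t,x_t)^2]=\infty$ for every $m$.
\end{proof}

Next we show that volume gives no rate. A very short and narrow neck reflects the particle, but hardly delays Brownian motion.

\begin{proposition}
Let $T>0$ and let $\delta(m)\to0$ as $m\to0$. There is a complete surface with $V(r)\le4\pi r$ on which, in the Brownian case, for all small $m$ and every coupling,
\[
P\big(\sup_{t\le T}d_M(x^m_t,x_t)\ge1\big)\ge\delta(m).
\]
\end{proposition}
\begin{proof}
Take $M=\R\times(\R/2\pi\mathbb Z)$ and $x_0=(0,0)$. Given $a_j\in(0,1)$, $j\ge2$, let $\psi$ be smooth, even, and equal to one except where $j-a_j<|r|<j$. There we require $a_j\le\psi\le1$, with $\psi=a_j$ on a subinterval.

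The function $S(r)=\int_0^r\psi^{-1}$ satisfies $S(j+1)\le2j+2$. By \req{radial}, $S(r_t)$ is a local martingale whose quadratic variation grows at rate at least one. Hence, whatever the $a_j$,
\[
P\big(\sup_{t\le T}|r(x_t)|\ge j+1\big)\ge p_j:=P\big(\sup_{t\le T}|\beta_t|\ge2j+2\big)>0.
\]

For the particle, take $\Omega=\{|r|<j\}$. Let $\phi$ be a function of $|r|$ that decreases from one to zero within the subinterval where $\psi=a_j$, so that $\int|\nabla\phi|\,d\vol=4\pi a_j$. In the Brownian case $w=0$, and \req{energy} gives, as $\nu\to0$,
\[
\int_{\{\rho<1\}}h(T,\cdot)^2d\mu\le Ca_j/\eps.
\]
By \req{exit} with $q=1$ and $R=1/m$, for small $m$,
\[
P\big(\sup_{t\le T}|r(x^m_t)|>j\big)\le Cm+Cm^{-N-1/4}a_j^{1/2}.
\]
The constants do not depend on the necks, which lie outside the unit ball. Choose $m_j\downarrow0$ so that $Cm\le p_j/4$ and $\delta(m)\le p_j/2$ for $m\le m_j$. Then choose $a_j$ so that the last term is at most $p_j/4$ for $m\ge m_{j+1}$. For $m_{j+1}\le m\le m_j$, the probability in the statement is at least $p_j/2\ge\delta(m)$.
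\end{proof}

Finiteness of the moments of the limit is necessary for \req{conv}, and it is natural to ask whether it is sufficient. It is not. As in the crushed ice problem \cite{RT}, many tiny traps can catch a Brownian path, while a path of finite length misses them all.

\begin{proposition}
There is a complete surface on which Brownian motion satisfies $E[\sup_{t\le T}\rho(x_t)^q]<\infty$ for all $T,q>0$, and yet
\[
\limsup_{m\to0}E[\sup_{t\le T}d_M(x^m_t,x_t)^q]=\infty\qquad\text{for all }T,q>0.
\]
\end{proposition}
\begin{proof}
Let $g_1$ be the metric on the plane with $\psi(r)=re^{r^4}$ and pole $x_0$. Put $\Lambda(r)=r+8\psi(r)$ and $R_1=1$. We construct radii $R_{j+1}\ge R_j+1$, masses $m_j$, and metrics $g_{j+1}=(1+f_j)g_j$, with $f_j\ge0$ supported in $A_j=\{R_j<r<R_j+1\}$. Suppose $g_j$ and $R_j$ are given.

\emph{The mass.} Outside a compact set, the radial drift for $g_j$ exceeds $2r^3$. So its Brownian motion explodes before time $1/j$ with some probability $p_j>0$. Choose $R_{j+1}$ with $p_jR_{j+1}^{1/j}\ge j$. By \req{fatou}, there is an $m_j<1/(j+1)$ for which the particle on $(M,g_j)$ reaches $r=R_{j+1}$ by time $1/j$ with probability at least $p_j/2$.

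\emph{The position of the traps.} On $A_j$ use the conformal coordinates $(s,\theta)$, where $ds=dr/\psi$. Consider the $N$ discs of radius $N^{-2}$ centered at $(s_0,\theta_0+2\pi i/N)$, $0\le i<N$, with $(s_0,\theta_0)$ chosen uniformly from the middle third of $A_j$. Up to time $1/j$, the path of the particle has finite length, so its $N^{-2}$-neighborhood has area $O(N^{-2})$. Given the path, the chance that it meets a disc is therefore $O(1/N)$. By dominated convergence, for all large $N$ we can fix $(s_0,\theta_0)$ so that the particle meets the closed discs with probability at most $p_j/4$.

In these coordinates, Brownian motion is a time-changed planar Wiener process. Started on the circle $s=s_0$, it enters the nearest disc before leaving the concentric disc of radius $2\pi/N$ with probability at least $\log2/\log(2\pi N)$. Failing that, it leaves $A_j$ before returning to the circle with probability $O(1/N)$. Repeating the trial, we see that it crosses $A_j$ without entering a disc with probability $O(N^{-1}\log N)$. Fix $N$ so that this is less than
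\[
\delta_j=\exp\big(-\Lambda(R_{j+1}+1)\big).
\]

\emph{The depth of the traps.} Let $0\le\chi\le1$ be smooth and positive exactly on the open discs, and set $f_j=K^2\chi\sin^2(K\theta)$ for an integer $K$. Let $y_t$ be Brownian motion for $g_j$, and $\tau'$ its exit time from $\{r<R_j+1\}$. By conformal invariance, the exit time for $g_{j+1}$ has the law of $\int_0^{\tau'}(1+f_j(y_t))dt$. The occupation measure of the angle while $y_t\in A_j$ is absolutely continuous, so the Riemann--Lebesgue lemma gives
\[
K^{-2}\int_0^{\tau'}f_j(y_t)dt\to\frac12\int_0^{\tau'}\chi(y_t)dt\qquad\text{as }K\to\infty.
\]
The limit is positive if a disc is entered. We can therefore fix $K$ so that the exit time for $g_{j+1}$ exceeds $j$ with probability at least $1-\delta_j$.

\emph{Conclusion.} The metric $g=\lim g_j\ge g_1$ is smooth and complete, and $r\le\rho\le\Lambda(r)$. To see the upper bound at a point of $A_j$, first move along its circle to a ray on which $\sin(K\theta)=0$, a distance of at most $\sqrt2\pi\psi(r)$. Then follow that ray to $r=R_j$, that circle to $\theta=0$, and the ray $\theta=0$ to the pole. For points outside the annuli, the first two moves are not needed.

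For $j\ge T$, Brownian motion on $(M,g)$ reaches $r=R_j+1$ by time $T$ with probability at most $\delta_j$. Hence it does not explode, and
\[
E[\sup_{t\le T}\rho(x_t)^q]\le C+\sum_{j\ge T}\delta_j\Lambda(R_{j+1}+1)^q<\infty.
\]
On the other hand, $g=g_j$ on $\{r\le R_{j+1}\}$ outside the discs in $A_j$. So the particle of mass $m_j$ reaches $r=R_{j+1}$ by time $1/j$ with probability at least $p_j/4$. For $j\ge\max(1/T,1/q)$ this gives $E[\sup_{t\le T}\rho(x^{m_j}_t)^q]\ge j/4$, and the triangle inequality completes the proof.
\end{proof}

\end{document}
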